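\documentclass[reqno,10pt]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[The mixed dyadic model]{Blow-Up and Global Regularity for the Mixed Dyadic Model of the Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiselev and Zlato\v s asked what happens when the Katz--Pavlovi\'c and Obukhov nonlinearities compete. Jeong and Li proved blow-up when the relative weight $\beta$ of the Obukhov term is small. With dissipation of order $\gamma<1/3$, we extend their theorem to $|\beta|<\la^{1-2\gamma}$. This is the exact range for negative $\beta$. For large shell ratio $\la$ we also obtain blow-up for $0\le\beta\le\exp(c\la^{1-\gamma})$. We then show that inviscid blow-up does not persist for all $\beta$: for every $\la>1$ and all sufficiently large $|\beta|$, every $H^1$ solution is global.
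\end{abstract}
\maketitle

\section{Introduction}

We study the system
\begin{equation}\label{eq:model}
\dot a_j=\alpha\big(\la^ja_{j-1}^2-\la^{j+1}a_ja_{j+1}\big)
+\beta\big(\la^ja_{j-1}a_j-\la^{j+1}a_{j+1}^2\big)-\nu\la^{2\gamma j}a_j,
\end{equation}
where $j\ge0$, $a_{-1}=0$, $\la>1$ and $\nu\ge0$. The first bracket is the Katz--Pavlovi\'c (KP) nonlinearity \cite{KP}, and the second is Obukhov's. Every quadratic, energy conserving, nearest neighbor interaction with this scaling is a combination of the two \cite{KZ}. The survey \cite{CDF} explains the relation with the equations of fluid motion. Our results concern $0\le\gamma<1/3$, and \emph{we put $\gamma=0$ when $\nu=0$}.

A solution is a sequence of $C^1$ functions satisfying \eqref{eq:model}. The $H^s$-norm is given by
\[
\|a\|_s^2=\sum_{j\ge0}\la^{2sj}a_j^2,
\]
and a sequence is \emph{smooth} if it lies in every $H^s$. For $s\ge1$ the nonlinearity is locally Lipschitz on $H^s$, and its norm is at most $C\|a\|_s\sup_j\la^j|a_j|$. Data in $H^1$ therefore have a unique maximal solution in $C([0,T_*);H^1)$. This solution keeps any additional Sobolev regularity of the data, and its energy $\|a\|_0^2$ does not increase. We say that it \emph{blows up} if $T_*<\infty$. In that case $\sup_j\la^j|a_j|$ is unbounded on $[0,T_*)$.

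The two pure models behave in opposite ways.

\begin{thm*}[\cite{KZ}]
Let $\nu=0$. If $(\alpha,\beta)=(1,0)$, every nonzero $H^1$ solution blows up. If $(\alpha,\beta)=(0,1)$, every $H^s$ solution with $s>1$ is global.
\end{thm*}

Dai and Yang \cite{DY} recently extended the second statement to $s=1$. Kiselev and Zlato\v s asked what happens when both coefficients are nonzero. They singled out the case of equal signs, in which neither sign of $a_j$ is preserved by the flow. Jeong and Li gave a partial answer.

\begin{thm*}[\cite{JL}]
Let $\la=2$, $\alpha=1$, $\nu\in\{0,1\}$, $s>1/3$ and $\gamma<1/3$. There is $\beta_{s,\gamma}>0$ such that, for $0\le\beta<\beta_{s,\gamma}$ and suitable finitely supported data, no solution has $\|a\|_s^2$ locally integrable on $[0,\infty)$.
\end{thm*}

Their proof yields
\begin{equation}\label{eq:JL}
\beta_{s,\gamma}=2^{\sigma}\,\frac{1-2^{1-3\sigma}}{1+2^{1-3\sigma}},\qquad \sigma=\min(s,1-2\gamma).
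\end{equation}
This number is at most $6/5$, and it tends to zero as $s$ or $\gamma$ tends to $1/3$. Cheskidov \cite{C} had earlier treated the viscous case with $\beta=0$. More recently, Cheskidov, Dai and Palasek \cite[Theorem 1.10]{CDP} announced viscous blow-up for $\beta/\alpha=10^5$, $\la$ near $2^{5/2}$ and $\la^{2\gamma}=4$, with the proof to appear separately. Special solutions of the mixed model are studied in \cite{J,M}, and its singularities are studied numerically in \cite{DG}.

Any nonzero KP term excites all higher shells, so one might expect blow-up whenever $\alpha$ and $\beta$ are positive. We enlarge the known blow-up range, but our main result, Theorem \ref{thm:reg}, shows that this expectation is false for the inviscid model. The regularity proofs in \cite{KZ,DY} rely on the fact that a nonpositive shell of the Obukhov model stays nonpositive and blocks the cascade forever. When $\alpha,\beta>0$, a negative shell can become positive again. We show that each such return requires a steep drop in the energy spectrum to form and then disappear. We also bound the total variation of all steep drops in terms of the number of sign changes. When $\alpha/\beta$ is small, the two estimates close.

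\section{Results and Conjectures}

If $\alpha\ne0$, replacing $a$ by $\alpha a$ changes $(\alpha,\beta)$ into $(1,\beta/\alpha)$. From now on we take $\alpha=1$. Unless stated otherwise, $\la>1$ is arbitrary.

\begin{thm}[Blow-up in the full model]\label{thm:blow}
Let $1/3<s<1-2\gamma$ and $|\beta|\le\la^s$. There is $C=C(\la,s,\gamma)$ such that the following holds for $a(0)\in H^s$.
\begin{enumerate}
\item If $\sum_j\la^{(2s-1)j}a_j(0)>C\nu$, no solution has $\|a\|_s^2$ locally integrable on $[0,\infty)$.
\item If $\nu=0$ and $a(0)\neq0$, no solution has $\|a\|_s^3$ locally integrable on $[0,\infty)$.
\end{enumerate}
\end{thm}

\begin{rem}
The norms increase with $s$, so for every $s>1/3$ the constant \eqref{eq:JL} can be replaced by $2^{\min(s,1-2\gamma)}$. The range of $\beta$ in (2) is optimal for both signs. Indeed, $a_j=(-\beta)^{-j}$ is a stationary inviscid solution, and it lies in $H^s$ when $|\beta|>\la^s$.
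\end{rem}

\begin{thm}[Global regularity for large $\beta$]\label{thm:reg}
Let $\nu=0$. There is $\beta_*=\beta_*(\la)<\infty$ such that, if $|\beta|\ge\beta_*$ and $s\ge1$, all data in $H^s$ have a solution in $C([0,\infty);H^s)$.
\end{thm}

\begin{rem}\label{rem:damp}
The theorem also holds for $\nu>0$ and $\gamma=0$, since then
\[
a(t)=e^{-\nu t}\,\tilde a\big((1-e^{-\nu t})/\nu\big)
\]
with $\tilde a$ an inviscid solution. The inviscid corollary in \cite{JL} is stated with the bound \eqref{eq:JL} for all $\sigma=s>1/3$, but its proof uses $s<1$. Theorem \ref{thm:reg} shows that it does not extend to large $s$.
\end{rem}

The next two results show that the two signs of $\beta$ have very different thresholds.

\begin{thm}[Opposite signs]\label{thm:neg}
If $\beta\le-\la^{1-2\gamma}$, every solution with smooth data has $T_*=\infty$.
\end{thm}

\begin{thm}[Equal signs and large shell ratio]\label{thm:large}
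There are an absolute constant $c>0$ and a constant $\la_0(\gamma)$ such that, if $\la\ge\la_0(\gamma)$ and
\[
0\le\beta\le\exp(c\la^{1-\gamma}),
\]
the solution with data $(A,0,0,\dots)$ blows up for all sufficiently large $A$.
\end{thm}

Two corollaries follow at once.

\begin{cor}[The exact range for $\beta\le0$]
For $\beta\le0$, with or without dissipation, some smooth solution blows up if and only if $|\beta|<\la^{1-2\gamma}$.
\end{cor}

\begin{cor}[The inviscid model]
Let $\nu=0$. If $|\beta|<\la$, every nonzero smooth solution blows up. If $\beta\le-\la$ or $\beta\ge\beta_*(\la)$, none does. For large $\la$, necessarily $\beta_*(\la)>e^{c\la}$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
We use the linear functional of \cite{JL}, but write its derivative exactly as a sum of squares. Suppose that $\|a\|_s^2$ is locally integrable, and put
\[
x_j=\la^{sj}a_j,\qquad \Lambda=\sum_j\la^{(2s-1)j}a_j,\qquad p=\beta\la^{-s},\qquad q=\la^{1-3s}.
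\]
Then $|p|\le1$ and $0<q<1$. Since $s<1-2\gamma$, we have
\[
\sum_j\la^{(2s-1)j}|\dot a_j|\le C(\|a\|_s^2+\nu\|a\|_s).
\]
Hence $\Lambda$ is locally absolutely continuous, and almost everywhere
\[
\dot\Lambda=\la^{2s}\sum_j(x_j+px_{j+1})(x_j-qx_{j+1})-\nu\sum_j\la^{(s-1+2\gamma)j}x_j .
\]
The first sum equals
\[
\frac{1+pq}2x_0^2+\frac{(1+p)(1-q)}4\sum_j(x_j+x_{j+1})^2+\frac{(1-p)(1+q)}4\sum_j(x_j-x_{j+1})^2 .
\]
The last two coefficients are nonnegative and add up to $(1-pq)/2$. The whole expression is therefore at least $\frac12(1-q)D$, where
\[
D=x_0^2+\sum_j(|x_{j+1}|-|x_j|)^2 .
\]
By the Cauchy--Schwarz inequality, $|x_j|\le\sqrt{(j+1)D}$. Thus $|\Lambda|$, $\|a\|_0$ and $\sum_j\la^{(s-1+2\gamma)j}|x_j|$ are all at most $C\sqrt D$, and
\[
\dot\Lambda\ge c\big(\Lambda^2+\|a\|_0^2\big)-C\nu^2 .
\]
If $\Lambda(0)>\nu\sqrt{C/c}$, then $\Lambda$ becomes infinite in finite time. This contradiction proves (1).

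For (2), note that when $\nu=0$,
\[
\Big|\frac d{dt}\sum_{j\le n}a_j^2\Big|=2\la^{n+1}|a_na_{n+1}(a_n+\beta a_{n+1})|\le C\la^{(1-3s)n}\|a\|_s^3 .
\]
If $\|a\|_s^3$ is locally integrable, the energy is therefore conserved. Then $\dot\Lambda\ge c(\Lambda^2+\|a(0)\|_0^2)$, which is impossible on $[0,\infty)$ whatever the value of $\Lambda(0)$.
\end{proof}

For Theorems \ref{thm:reg} and \ref{thm:large} we change variables. Put
\[
b_j=\beta\la^{j+1}a_j,\qquad \ep=\la/\beta,\qquad\kappa=\la^{-2},\qquad g_j=b_j+\ep b_{j-1}.
\]
The system becomes
\begin{equation}\label{eq:b}
\dot b_j+\nu\la^{2\gamma j}b_j=b_{j-1}g_j-\kappa b_{j+1}g_{j+1}.
\end{equation}

Until the end of the proof of Theorem \ref{thm:reg}, let $\nu=0$ and let $b\in C^1([0,T_*);\ell^2)$ be a nonzero solution. \emph{In this part, $c$ and $C$ denote positive constants depending only on $\la$.} Define the rescaled tails
\[
r_j=\Big(\sum_{k\ge0}\kappa^kb_{j+k}^2\Big)^{1/2}\quad(j\ge0),\qquad r_{-1}=0 .
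\]
They are locally Lipschitz in time and satisfy
\begin{equation}\label{eq:r}
r_j^2=b_j^2+\kappa r_{j+1}^2,\qquad \frac12\frac d{dt}r_j^2=b_{j-1}b_jg_j\qquad(j\ge0).
\end{equation}
In particular, $r_0$ is a positive constant and $r_{j+1}\le\la r_j$ for $j\ge0$.

Given a large number $L$, we introduce a one-sided frequency envelope
\[
z_0=\log r_0,\qquad z_j=\max(\log r_j,\ z_{j-1}-L),
\]
and we set
\[
d_0=0,\qquad d_j=z_{j-1}-z_j\in[-\log\la,L],\qquad u_j=b_je^{-z_j}\in[-1,1].
\]
All these functions are locally Lipschitz. The number $d_j$ measures the drop of the spectrum at shell $j$.

Call $j$ \emph{visible} at a given time if $d_j<L$. In that case $z_j=\log r_j$, $u_j=b_j/r_j$ and $r_{j-1}\le e^{d_j}r_j$. Equations \eqref{eq:b} and \eqref{eq:r} then give
\begin{align}
\dot z_j&=b_{j-1}u_j^2+\ep\,\frac{b_{j-1}^2}{r_j}u_j,\label{eq:z}\\
\dot u_j&=(1-u_j^2)\Big(b_{j-1}u_j+\ep\,\frac{b_{j-1}^2}{r_j}\Big)-\kappa\frac{b_{j+1}^2}{r_j}-\ep\kappa b_{j+1}u_j.\label{eq:u}
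\end{align}
We always assume $|\ep|\le e^{-L}/6$, so that
\begin{equation}\label{eq:speed}
|\dot z_j|\le2r_{j-1}\qquad\text{when $j$ is visible}.
\end{equation}

The first lemma says that a shell passes near zero at most once while it stays visible, and that it does so quickly.

\begin{lem}\label{lem:sign}
There is $C_0=C_0(\la)$, and for each $L\ge1$ there is $\delta=\delta(\la,L)>0$, such that the following holds when $|\ep|$ is small enough in terms of $\la$ and $L$. If $j$ is visible throughout an interval $J$, then $\{t\in J:|u_j|\le\delta\}$ is contained in a possibly empty interval $J'\subset J$ with $\int_{J'}r_j\,dt\le C_0$.
\end{lem}

\begin{proof}
Let $S=\sum_{k\ge0}\kappa^kb_{j+k}$ and $h=S/r_j$, so that $|h|\le(1-\kappa)^{-1/2}$. By \eqref{eq:b},
\[
\dot S=b_{j-1}g_j+\sum_{k\ge0}\kappa^{k+1}(b_{j+k}-b_{j+k+1})(b_{j+k+1}+\ep b_{j+k}).
\]
We have
\[
\sum_{k\ge0}\kappa^{k+1}|b_{j+k}b_{j+k+1}|\le\la^{-1}r_j^2,\qquad
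\sum_{k\ge0}\kappa^{k+1}b_{j+k+1}^2=(1-u_j^2)r_j^2 .
\]
Together with $|b_{j-1}|\le e^Lr_j$ and \eqref{eq:z}, this gives
\[
\dot h\le r_j\big[-(1-\la^{-1})+Ce^{2L}(|u_j|+|\ep|)\big]\qquad\text{on }J.
\]
Choose $\delta'=\delta'(\la,L)>0$ so that $\dot h\le-\frac12(1-\la^{-1})r_j$ whenever $|u_j|,|\ep|\le\delta'$. As $h$ is bounded, there is $C_0(\la)$ such that
\begin{equation}\label{eq:short}
\int_Ir_j\,dt\le C_0\quad\text{for every interval $I\subset J$ on which $|u_j|\le\delta'$}.
\end{equation}

Now choose $\delta>0$ with $\log(\delta'/\delta)>2e^LC_0$, and assume $2e^L|\ep|\le\delta$. When $|u_j|\ge\delta$, equation \eqref{eq:u} gives
\[
\dot u_j\le r_j\big(e^L|u_j|+2e^{2L}|\ep|\big)\le2e^Lr_j|u_j| .
\]
By \eqref{eq:short}, $u_j$ can rise within $J$ neither from $\delta$ to $\delta'$ nor from $-\delta'$ to $-\delta$. Hence $|u_j|<\delta'$ between any two times of $J$ at which $|u_j|\le\delta$. Let $J'$ be the convex hull of these times and apply \eqref{eq:short}.
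\end{proof}

The next lemma is the main estimate. Its constant does not depend on $L$.

\begin{lem}\label{lem:var}
There are $L_0(\la)$ and $C_1(\la)$ with the following property. If $L\ge L_0$ and $|\ep|$ is small enough in terms of $\la$ and $L$, then for all $n\ge1$ and $T<T_*$,
\[
V:=\sum_{j=1}^n\int_0^T\Big|\frac d{dt}\max(d_j,L/2)\Big|\,dt\le C_1(n+Tr_0).
\]
\end{lem}

\begin{proof}
Two Lipschitz functions have the same derivative at almost every point where they agree. We use this for finitely many pairs of functions, and all statements about derivatives hold for almost every $t\in[0,T]$.

\smallskip\noindent\emph{Step 1: counting sign changes.}
For $0\le j\le n$, let $F_j$ be the number of components of $\{t\in[0,T]:d_j<L\}$ that meet $\{d_j\le L/2\}$. In passing from one such component to the next, $\max(d_j,L/2)$ goes from $L/2$ to $L$ and back. Therefore
\begin{equation}\label{eq:F}
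F:=\sum_{j=0}^nF_j\le n+1+V/L .
\end{equation}
Let $Z_j=\{t\in[0,T]:d_j\le L/2,\ |u_j|\le\delta\}$. Applying Lemma \ref{lem:sign} on each of the $F_j$ components $J$, we get
\begin{equation}\label{eq:Z}
\int_{Z_j}r_j\,dt\le C_0F_j .
\end{equation}
Moreover, $J\setminus J'$ consists of at most two intervals, and $u_j$ has constant sign on each. So there is a step function $\sigma_j:[0,T]\to\{\pm1\}$ with at most $2F_j$ jumps such that
\[
\sigma_j=\operatorname{sgn}u_j\qquad\text{whenever } d_j\le L/2\text{ and }t\notin Z_j .
\]

\smallskip\noindent\emph{Step 2: a simplified spectrum.}
Let $\eta,\theta\in(0,1/2]$ be parameters, to be fixed in terms of $\la$ alone. Put
\[
\omega=3+\log\la,\qquad M=2\omega/\theta,\qquad L_0=4M+11 .
\]
Let $Y_j=z_j+3j$, so that $Y_j-Y_{j-1}=3-d_j\le\omega$. Put $U_0=Y_0$ and, for $j\ge1$,
\[
U_j=Y_j-\eta|u_{j-1}||u_j|^3,\qquad W_j=M+(1-\theta)Y_j+\theta Y_{j-1}.
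\]
Then $Y_j-1\le U_j\le Y_j$ and
\begin{equation}\label{eq:UW}
W_j\ge Y_j+\omega\ge\max(U_j,U_{j+1}).
\end{equation}
Let $X_0=U_0$, and let $X_j$ be the point of $[U_j,W_j]$ nearest to $X_{j-1}$. This is the play operator of hysteresis theory, applied in the variable $j$. Each $X_j$ is Lipschitz in time.

Fix a time. Call $j\in\{0,\dots,n\}$ an \emph{ascent} if $j=0$ or $X_j>X_{j-1}$, and a \emph{descent} if $j\ge1$ and $X_j<X_{j-1}$. Thus $X_j=U_j$ at an ascent and $X_j=W_j$ at a descent. List the ascents and descents together in increasing order. A \emph{peak} is an ascent whose successor in the list is a descent. A \emph{trough} is a descent whose successor is an ascent. For a peak $i$, let $i'$ be the next ascent, or $n+1$ if there is none. Every descent lies in $(i,i')$ for exactly one peak $i$, and each such interval contains at most one trough. Put
\[
\Pi(t)=\sum_{i\text{ peak}}r_i .
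\]

\smallskip\noindent\emph{Step 3: ascents.}
Let $k\ge1$ be an ascent. By \eqref{eq:UW}, $k-1$ is not a descent. Hence $U_{k-1}\le X_{k-1}<U_k$, and if $k\ge2$ also $U_{k-2}\le X_{k-2}\le X_{k-1}<U_k$. It follows that
\[
d_k\le4,\qquad d_{k-1}+d_k\le7 .
\]
In particular $d_{k-1},d_k\le L/2$, so both shells are visible. We also obtain
\begin{equation}\label{eq:asc}
\la^{-1}r_k\le r_{k-1}\le e^4r_k,\qquad r_{k-2}\le e^7r_k,\qquad X_k-X_{k-1}\le\omega+1 .
\end{equation}
By \eqref{eq:z} and \eqref{eq:u}, each of $|\dot u_{k-1}|$, $|\dot u_k|$, $|\dot U_k|$ is at most $Cr_k$, and
\[
\dot u_{k-1}\le r_k\big(C|u_{k-1}|-\kappa e^{-4}u_k^2+C|\ep|\big).
\]
If $t\notin Z_{k-1}\cup Z_k$, then $\sigma_{k-1}=\operatorname{sgn}u_{k-1}$, and therefore
\begin{align*}
\sigma_{k-1}\dot U_k&=\sigma_{k-1}\dot z_k-\eta\dot u_{k-1}|u_k|^3-3\eta u_{k-1}u_k|u_k|\dot u_k\\
&\ge r_k\big[(\la^{-1}-C\eta)|u_{k-1}|u_k^2+\eta\kappa e^{-4}|u_k|^5-C|\ep|\big].
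\end{align*}
Fix $\eta=\eta(\la)$ so that $C\eta\le\la^{-1}$. Here $|u_k|>\delta$. If $|\ep|$ is small enough in terms of $\la$ and $\delta$, we thus get $\sigma_{k-1}\dot U_k\ge c|u_k|^5r_k$.

To include the remaining times, let $e_k=Cr_k\mathbf 1_{Z_{k-1}\cup Z_k}$ with $C$ large. At every ascent $k\ge1$,
\begin{equation}\label{eq:Udot}
\sigma_{k-1}\dot U_k\ge|\dot U_k|-e_k,\qquad |\dot U_k|\ge c|u_k|^5r_k-e_k .
\end{equation}
Since $r_k\le\la r_{k-1}$, estimate \eqref{eq:Z} gives
\begin{equation}\label{eq:err}
\sum_{k=1}^n\int_0^Te_k\,dt\le CF .
\end{equation}

\smallskip\noindent\emph{Step 4: the shells after a peak.}
Let $i$ be a peak. It is visible, and for $i\le k<i'$ we have $U_k\le X_k\le X_i=U_i$. Thus
\[
r_k\le e^{z_k}\le e^{1-3(k-i)}r_i\qquad(i\le k<i').
\]
This applies to $k=i+1$, so \eqref{eq:r} gives $u_i^2\ge1/2$. Using \eqref{eq:speed} and $r_{i-1}\le e^4r_i$, we also get
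\begin{equation}\label{eq:sum}
\sum_{\substack{i\le l<i'\\ l\text{ visible}}}|\dot z_l|\le Cr_i .
\end{equation}
For any $k\in[i,i')$, let $l\ge i$ be the last visible index with $l\le k$. Then $z_k=z_l-L(k-l)$, so $\dot z_k=\dot z_l$.

Suppose that $k\in(i,i')$ is a trough. Then $W_{k+1}\ge X_{k+1}\ge X_k=W_k$, that is,
\[
\theta(Y_{k-1}-Y_k)\le(1-\theta)(Y_{k+1}-Y_k).
\]
So $Y_{k-1}-Y_k\le\omega/\theta$. In particular $d_k\le3+\omega/\theta<L$, and $k$ is visible. Furthermore,
\[
Y_i\ge X_i>W_k\ge M+Y_{k-1}-\omega/\theta=Y_{k-1}+\omega/\theta,
\]
which gives $r_{k-1}\le e^{-\omega/\theta}r_i\le\theta r_i$. By \eqref{eq:speed} and \eqref{eq:sum},
\[
|\dot W_k|\le|\dot z_k|+\theta|\dot z_{k-1}|\le C\theta r_i .
\]
Summing over the troughs, we find
\begin{equation}\label{eq:trough}
\sum_{k\text{ trough}}|\dot W_k|\le C\theta\,\Pi,
\end{equation}
where $C$ does not depend on $\theta$.

Next, the derivative of $\max(d_j,L/2)$ vanishes unless $L/2<d_j<L$. An index $j\le n$ with this property is visible. It is also a descent, because $L\ge L_0$ implies
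\[
W_j=M+Y_{j-1}-(1-\theta)(d_j-3)<Y_{j-1}-1\le X_{j-1}.
\]
So $j\in(i,i')$ for some peak $i$, and $\dot d_j=\dot z_l-\dot z_j$, where $l\ge i$ is the last visible index before $j$. Distinct visible indices $j$ have distinct $l$. Hence \eqref{eq:sum} yields
\begin{equation}\label{eq:VPi}
V\le C\int_0^T\Pi\,dt .
\end{equation}

\smallskip\noindent\emph{Step 5: a Lyapunov functional.}
Let
\[
\Phi=\sum_{k=1}^n\sigma_{k-1}\,(X_k-X_{k-1})^+ .
\]
By \eqref{eq:asc}, $|\Phi|\le Cn$. The function $\Phi$ is Lipschitz between the jumps of the $\sigma_j$, and its jumps have total size at most $CF$. Its almost everywhere derivative therefore satisfies
\begin{equation}\label{eq:Phi}
\int_0^T\dot\Phi\,dt\le C(n+F).
\end{equation}

For an ascent $k\ge1$, let $k^-$ be its predecessor in the list of Step 2. Then $X_{k-1}=X_{k^-}$, and so
\[
\dot\Phi=\sum_{k\ge1\text{ ascent}}\sigma_{k-1}\big(\dot U_k-\dot X_{k^-}\big).
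\]
The indices $k^-$ are distinct, and each is either a trough or an ascent that is not a peak. Recall that $\dot U_0=0$. By the first inequality in \eqref{eq:Udot}, the terms $|\dot U_{k^-}|$ cancel, leaving
\[
\dot\Phi\ge\sum_{i\text{ peak}}|\dot U_i|-\sum_{k\text{ trough}}|\dot W_k|-\sum_{k=1}^ne_k .
\]
Apply the second inequality in \eqref{eq:Udot} at the peaks $i\ge1$, where $u_i^2\ge1/2$, and use \eqref{eq:trough}. This gives
\[
\dot\Phi\ge(c-C\theta)\Pi-cr_0-2\sum_{k=1}^ne_k .
\]
Fix $\theta=\theta(\la)$ so that $C\theta\le c/2$. Combining \eqref{eq:VPi}, \eqref{eq:Phi}, \eqref{eq:err} and \eqref{eq:F}, we obtain
\[
V\le C\int_0^T\Pi\,dt\le C(n+F+Tr_0)\le C(n+Tr_0)+CV/L .
\]
Since $V$ is finite, the last term is absorbed once $L_0$ is enlarged in terms of $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Fix $L\ge L_0$ with $L/2>C_1+\log\la$. Choose $\beta_*$ so large that Lemma \ref{lem:var} applies and $|\ep|\le e^{-L}/6$ whenever $|\beta|\ge\beta_*$. Suppose that $T_*<\infty$. Replacing $b(t)$ by $T_*b(T_*t)$, we may assume $T_*=1$.

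As in \cite{KZ,DY}, we locate the front of the cascade by first hitting times. Choose $j_0$ so that $r_k(0)\le e^{-L}/6$ for $k\ge j_0$. The function $\sup_kr_k$ is unbounded on $[0,1)$, while $r_k\le\la^kr_0$. So for each $j\ge j_0$ there is a first time $t_j<1$ at which the continuous function $\sup_{k\ge j}r_k$ equals $1$. These times are nondecreasing in $j$.

For $k>j$, equation \eqref{eq:r} gives $\dot r_k\le r_k+|\ep|$ almost everywhere on $[0,t_j]$. Hence
\[
r_k(t_j)\le e\,(r_k(0)+|\ep|)\le e^{-L}\qquad(k>j).
\]
It follows that $r_j(t_j)=1$ and $z_j(t_j)\ge0$, and therefore $d_{j+1}(t_j)=L$.

Take $n>j_0$ and $T=t_n$. Each $d_j$ with $j_0<j\le n$ equals $L$ at some time in $[0,T]$. The variation of $\max(d_j,L/2)$ on $[0,T]$ is thus at least $L/2-d_j(T)^+$. On the other hand, $d_j\ge-\log\la$ gives
\[
\sum_{j=1}^nd_j(T)^+\le z_0-z_n(T)+n\log\la\le\log r_0+n\log\la .
\]
By Lemma \ref{lem:var},
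\[
(n-j_0)L/2-n\log\la-\log r_0\le C_1(n+r_0).
\]
For large $n$ this contradicts the choice of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Suppose that $T_*<\infty$. Constants may now depend on the solution. Put $\rho=-\beta$, $v_j=\rho^ja_j$ and $k_j=(\la/\rho)^j$. Then $k_j\le\la^{2\gamma j}\le\la^j$ and
\begin{equation}\label{eq:v}
\dot v_j=k_j\Big[\rho^2v_{j-1}(v_{j-1}-v_j)+\frac\la\rho v_{j+1}(v_{j+1}-v_j)\Big]-\nu\la^{2\gamma j}v_j .
\end{equation}
We will reach a contradiction by showing that $\la^ja_j=k_jv_j$ is bounded, uniformly in $j$ and $t<T_*$.

Since $x(x-v)\ge-v^2/4$, the negative part of $v_j$ satisfies $\frac d{dt}v_j^-\le Ck_j(v_j^-)^2$. As $k_jv_j(0)\to0$, we get $v_j^-\le2|v_j(0)|$ on $[0,T_*)$ for all large $j$. The data are smooth, and the energy bounds each of the remaining shells. Thus
\begin{equation}\label{eq:lower}
v_j(t)\ge-C\la^{-j}\qquad(j\ge0,\ t<T_*).
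\end{equation}

We claim that if $1\le\tau\le\la$ and
\begin{equation}\label{eq:tau}
\rho^2(\tau-1)v_{j-1}\le\nu\quad\text{on }[0,T_*)\text{ for all large }j,
\end{equation}
then $m(t)=\sup_j\tau^jv_j(t)$ is bounded above on $[0,T_*)$. By smoothness, $m$ is locally a maximum of finitely many $C^1$ functions wherever it is positive. If $m$ is large, the energy bound shows that every maximizing index $j$ is large enough for \eqref{eq:tau} to hold. At such an index, $v_{j+1}\le v_j$ and $v_{j-1}\le\tau v_j$.

Consider the terms of \eqref{eq:v} at this index. If $v_{j+1}\ge0$, its term is nonpositive. If $v_{j-1}\ge0$, its term is at most $\nu k_jv_j$, which the dissipation absorbs. By \eqref{eq:lower}, a negative neighbor contributes at most $C(1+m)$ to $\tau^j\dot v_j$. So $\dot m\le C(1+m)$ almost everywhere that $m$ is large, and the claim follows.

The claim with $\tau=1$, together with \eqref{eq:lower}, shows that the $v_j$ are uniformly bounded. If $\gamma=0$, then $k_j\le1$ and we are done. Otherwise $\nu>0$, and \eqref{eq:tau} now holds for some $\tau>1$. Hence $v_j\to0$ uniformly on $[0,T_*)$. Then \eqref{eq:tau} holds for $\tau=\la$, so $\la^jv_j$ is bounded, and so is $k_jv_j$.
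\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By Theorem \ref{thm:blow} we may assume $\beta\ge\la^{1-2\gamma}$. If $\gamma=0$, we may also assume $\nu=0$, by scaling and the change of time in Remark \ref{rem:damp}. Put $m=2$ in that case. If $\gamma>0$, put $m=\la^{2\gamma}$, which is at least $2$ for large $\la$. In both cases the damping coefficient in \eqref{eq:b} is $\nu_j=\nu m^j$, and $0<\ep\le m$. Let
\[
N=64\max\{m,\ \log(1+m/\ep)\}.
\]
For large $\la$ we have $m/\ep\le\beta$, and $m^3/\la^2\to0$ because $\gamma<1/3$. So, with $c$ small and $\la_0$ large, the hypotheses imply
\begin{equation}\label{eq:N}
264\,mN^2\le\la^2 .
\end{equation}

We separate gains from losses by solving the auxiliary system
\[
\dot P_j+\nu_jP_j=b_{j-1}g_j,\qquad \dot Q_j+\nu_jQ_j=\kappa b_{j+1}g_{j+1}.
\]
Here $b_j$ is \emph{defined} as $\max(P_j-Q_j,|P_j|/2)$, with $b_{-1}=0$ and $g_j=b_j+\ep b_{j-1}$. The data are $P(0)=(\beta\la A,0,0,\dots)$ and $Q(0)=0$. The right sides are locally Lipschitz on $\ell^2\times\ell^2$, so there is a maximal solution on an interval $[0,T)$. They are also nonnegative. Thus $P_j,Q_j\ge0$, $P_j/2\le b_j\le P_j$, and $e^{\nu_jt}P_j$ is nondecreasing. By induction, $P_j>0$ for $t>0$.

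It suffices to prove that $T<\infty$ and $Q_j\le P_j/2$. For then $b=P-Q$ solves \eqref{eq:b}, and it is unbounded in $\ell^2$ on $[0,T)$.

\smallskip\noindent\emph{Step 1: the lifespan.}
We iterate from shell to shell, in the manner of \cite{KP}. Suppose that $P_j(\tau)\ge R\ge N\nu_j$ with $R>0$, and put $\Delta=N/(2R)$. If $\tau+\Delta<T$, then on $[\tau,\tau+\Delta]$ we have $b_j\ge R/4$. Since $\nu_{j+1}\le R/64$, it follows that
\[
\dot P_{j+1}\ge\frac R{16}(P_{j+1}+\ep R)
\]
there. Hence $P_{j+1}(\tau+\Delta)\ge\ep R(e^{N/32}-1)\ge mR\ge N\nu_{j+1}$. Repeating this argument and summing the waiting times gives $T\le\tau+N/R$. So $T<\infty$ if $\beta\la A>N\nu$. We also conclude that
\begin{equation}\label{eq:typeI}
P_j(\tau)\le N\max\Big(\nu_j,\frac1{t-\tau}\Big)\qquad(0\le\tau<t<T).
\end{equation}

\smallskip\noindent\emph{Step 2: the bound $P_{j+1}\le32NP_j$.}
For small $t$, the equation gives $P_{j+1}(t)\le C_jtP_j(t)$. Suppose that the ratio $P_{j+1}/P_j$ first reaches $32N$ at time $t$, and let $R=P_j(t)$. At this time
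\[
0\le\frac d{dt}\log\frac{P_{j+1}}{P_j}\le2R-\nu_{j+1}+\nu_j .
\]
So $\nu_{j+1}\le4R$ and $\nu_j\le2R$. Put $\tau=\max(0,t-1/(2R))$. On $[\tau,t]$ we have $P_j\le eR$, and thus $\dot P_{j+1}\le eR(P_{j+1}+e\ep R)$. Consequently
\[
P_{j+1}(\tau)\ge32e^{-e/2}NR-e\ep R\ge7NR .
\]
This forces $\tau>0$. But then \eqref{eq:typeI} gives $P_{j+1}(\tau)\le4NR$, a contradiction.

\smallskip\noindent\emph{Step 3: the losses.}
Fix $t\in(0,T)$. For $0\le\tau<t$, put
\[
x=\int_0^{t-\tau}e^{\nu_jy}\,dy .
\]
Then $e^{-\nu_j(t-\tau)}\max(\nu_j,1/(t-\tau))\le1/x$. We have $b_{j+1}\le g_{j+1}\le P_{j+1}+mP_j$. Step 2, the monotonicity of $e^{\nu_jt}P_j$ and \eqref{eq:typeI} therefore give
\[
e^{-\nu_j(t-\tau)}g_{j+1}(\tau)\le\min\big(33NP_j(t),\ 2mN/x\big).
\]
Changing variables from $\tau$ to $x$, we find
\begin{align*}
Q_j(t)&\le\kappa\int_0^te^{-\nu_j(t-\tau)}g_{j+1}(\tau)^2\,d\tau\\
&\le\kappa\int_0^\infty\min\big(33NP_j(t),\ 2mN/x\big)^2dx=132\,\kappa mN^2P_j(t).
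\end{align*}
By \eqref{eq:N}, this is at most $P_j(t)/2$.
\end{proof}

Two questions about positive $\beta$ remain open. First, in the inviscid model both behaviors occur for every $\la$, but we have not located the transition, and our value of $\beta_*$ is very large. We conjecture that there is a single threshold $\beta_c(\la)$, with smooth blow-up possible below it and impossible above it. We also conjecture that Theorem \ref{thm:large} gives its correct order, so that $\log\beta_c(\la)$ is comparable to $\la$ as $\la\to\infty$.

Second, we do not know whether Theorem \ref{thm:reg} holds when $\nu>0$ and $0<\gamma<1/3$. Dissipation can decrease a tail $r_k$ even while energy flows into it. The sign of $b_{k-1}$ then no longer determines the direction in which $U_k$ moves, and \eqref{eq:Udot} is lost.

\end{document}
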